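\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HD}{\textsf{HD}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Sup}{\mathsf{Sup}}
\newcommand{\LimInf}{\mathsf{LimInf}}
\newcommand{\LimSup}{\mathsf{LimSup}}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\rec}{rec}
\newcommand{\Subject}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Two Tokens and History-Determinism]{A Short Proof that Two Tokens
Characterise History-Determinism of LimInf and LimSup Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is history-deterministic if an optimal run can be built while the
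input is being read. Boker and Lehtinen proved that a $\LimInf$ or $\LimSup$
automaton has this property exactly when Eve wins the $2$-token game on it.
Their proof is a reduction to the corresponding theorems for B\"uchi and
coB\"uchi automata, each of which has a proof of its own.

We give one direct argument for both value functions. It consists of four short
lemmas, and the only outside result it uses is K\"onig's lemma. We show that
winning the $1$-token game yields countably many strategies, at least one of
which is optimal on each word, and that winning the $2$-token game allows
countably many strategies to be merged into one. The same argument, unchanged,
covers $\Sup$ automata and proves the $2$-token theorem of Lehtinen and Prakash
for parity automata.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{History-determinism}
The value that a nondeterministic quantitative automaton gives to a word is the
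supremum of the values of its runs. The automaton is history-deterministic
(\HD) \cite{HP06,Col09,BL21} if this value is always attained by a single
\emph{resolver}, a strategy that chooses each transition knowing only the
letters seen so far. Such automata can stand in for deterministic ones in games
and in synthesis, so one would like to recognise them efficiently.

\subsection*{Token games}
In the $k$-token game $G_k$ \cite{LR13,BK18}, Eve builds a run on a word that
Adam spells out, and she only has to do as well as $k$ runs that he builds
alongside hers. The central theorem of Boker and Lehtinen
\cite[Theorem~5.6]{BL23} says that two runs of Adam are enough to test for
history-determinism:
\begin{quote}
\emph{For $\LimInf$ and $\LimSup$ automata, being \HD{} is equivalent to Eve
winning $G_2$.}
\end{quote}
They split the automaton into one B\"uchi or coB\"uchi automaton per threshold,
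and invoke the two Boolean cases of the theorem \cite{BK18,BKLS20}. Most of the
difficulty lies in those two cases.

\subsection*{Our contribution}
We prove the theorem from the definitions, and never distinguish between
$\LimInf$ and $\LimSup$. All we use about the value of a run is that it is
determined by which weights occur and which weights occur infinitely often. The
argument has two halves:
\[
\text{Eve wins } G_1
\;\xrightarrow{\ \text{Section~\ref{sec:G1}}\ }\;
\text{countably many resolvers suffice}
\;\xrightarrow[\text{using } G_2]{\ \text{Section~\ref{sec:G2}}\ }\;
\text{one resolver suffices.}
\]

Both halves exploit the fact that Eve moves her token \emph{before} Adam moves
his. In the second half, this lets her chain infinitely many plays of $G_2$,
each feeding the previous one, and so match countably many resolvers at once
(Lemma~\ref{lem:merge}).

This makes the first half easy, because a resolver may now be given a finite
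amount of advice about the input. With suitable advice, the input can be cut
into blocks as it is read, in such a way that an optimal run can be built by
looking one block ahead (Lemma~\ref{lem:blocks}). By compactness, only blocks
of bounded length need to be handled (Lemma~\ref{lem:short}). The lookahead is
then bounded, and a strategy for $G_1$ removes it one letter at a time
(Lemma~\ref{lem:lookahead}).

\subsection*{Related work}
The simplest earlier route that we know of has three parts. The first is the
threshold reduction of \cite{BL23}. The second is the B\"uchi case, which
Bagnol and Kuperberg \cite{BK18} derive from finite-memory determinacy of the
letter game; Acharya, Jurdzi\'nski and Prakash \cite{AJP24} give another proof,
through semantically deterministic automata and lookahead. The third is the
coB\"uchi case, first proved in \cite{BKLS20} and simplified by Lehtinen and
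Prakash \cite{LP25} (see also \cite{Pra25}). The simplified proof prunes the
automaton until Eve wins the token games from everywhere, normalises its
priorities, establishes a property called safe coverage, and builds a resolver
with the help of the $1$-token characterisation for safety automata.

Lehtinen and Prakash also settle the parity case \cite{LP25}, by an induction
on the parity index that uses ranks and Zielonka trees. The recent NP upper
bound of \cite{LPS26} builds on their work. The proof below has no case
distinction, does not modify the automaton, and uses neither determinisation
nor any form of determinacy.

Several of our ingredients come from elsewhere. The plan of first finding
several resolvers and then merging them with $G_2$ is that of \cite{BK18,BL23},
where there are finitely many. Lemma~\ref{lem:merge} is an infinite version of
the chain in \cite[Theorem~14]{BK18}. Boolean automata for which countably many
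resolvers suffice are the \emph{$\omega$-explorable} automata studied by
Hazard, Idir and Kuperberg \cite{HIK26}. Lemma~\ref{lem:lookahead} is
essentially the lookahead theorem of \cite{AJP24}, which we reprove. Exchanging
long blocks for short ones with the same effect is a technique from delay games
\cite{HKT12,KZ16}, and the merging of reachable sets in Lemma~\ref{lem:blocks}
is in the spirit of McNaughton \cite{McN66}. What we have not found in earlier
work is that $G_2$ merges countably many resolvers, and that $G_1$ alone
supplies them.

\section{Preliminaries}

\Subject{Words}
The alphabet $\Sigma$ is finite and nonempty. For
$w=\sigma_0\sigma_1\cdots$, we write $w[i..j)$ for
$\sigma_i\cdots\sigma_{j-1}$. A \emph{prefix code} is a set $P\subseteq\Sigma^+$
in which no word is a proper prefix of another. We call its elements
\emph{blocks}, and write $P_k$ for the set of blocks of length at most $k$. For
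$u\in\Sigma^*$, every word in $uP^\omega$ factorises uniquely as
$uv_1v_2\cdots$ with $v_i\in P$, and the end of each block can be recognised as
soon as it is read.

\Subject{Quantitative automata}
An \emph{automaton} $\A=(\Sigma,Q,\iota,\delta)$ has a finite set $Q$ of
states, an initial state $\iota$, and a finite set
$\delta\subseteq Q\times\Sigma\times\mathbb{Q}\times Q$ of transitions, each
carrying a letter and a \emph{weight}. As in \cite{BL23}, automata are
\emph{total}: each state has an outgoing transition on each letter. A
\emph{path} on a finite or infinite word is a sequence of consecutive
transitions reading that word, and a \emph{run} is a path from $\iota$. We write
$\occ(\pi)$ for the set of weights on a path $\pi$, and $\rec(\pi)$ for the set
of those that appear on it infinitely often.

\Subject{Value functions}
A value function $\Val$ assigns a real number to each infinite run, according
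to its sequence of weights. The value $\A(w)$ of $w\in\Sigma^\omega$ is the
supremum of $\Val(\rho)$ over the runs $\rho$ on $w$. We call $\Val$
\emph{set-based} if $\Val(\rho)$ depends only on $\occ(\rho)$ and $\rec(\rho)$.
The runs of $\A$ then take finitely many values. As $\A$ has finitely many
weights, the following are set-based:
\[
\LimInf(\rho)=\min\rec(\rho),\qquad
\LimSup(\rho)=\max\rec(\rho),\qquad
\Sup(\rho)=\max\occ(\rho).
\]

\Subject{History-determinism}
In the \emph{letter game}, Adam repeatedly names a letter and Eve extends her
path by a transition on it. Her strategies are the following objects.

\begin{defi}[Resolvers and history-determinism]
A \emph{resolver from} a state $q$ is a map $s$ that sends each $v\in\Sigma^*$
to a path $s(v)$ from $q$ on $v$, such that $s(v\sigma)$ extends $s(v)$ for
every letter $\sigma$. In the limit it gives a path $s(w)$ on each
$w\in\Sigma^\omega$. Unless stated otherwise, $q=\iota$. A resolver
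\emph{secures} $x$ on $L\subseteq\Sigma^\omega$ if $\Val(s(w))\geq x$ for all
$w\in L$. The automaton $\A$ is \HD{} if some resolver $s$ satisfies
$\Val(s(w))=\A(w)$ for all $w\in\Sigma^\omega$.
\end{defi}

\section{Token Games}

\begin{defi}[$k$-token game \cite{BK18,BL23}]
In $G_k(\A)$, Eve has one token and Adam has $k$, all starting at $\iota$. Each
of infinitely many rounds has three steps:
\begin{itemize}
\item Adam names a letter $\sigma$;
\item Eve moves her token along a transition on $\sigma$;
\item Adam moves each of his tokens along a transition on $\sigma$.
\end{itemize}
Eve wins if the value of her run is at least the value of each of his runs.
\end{defi}

Strategies may depend on the whole history of the play. If $\A$ is \HD, then
Eve wins $G_2(\A)$ by following an optimal resolver. If she wins $G_2(\A)$, then
she wins $G_1(\A)$ by treating Adam's token as two tokens that move together.

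\section{Countably Many Resolvers via One-Token Games}\label{sec:G1}

Throughout this section, $\A$ is an automaton with a set-based value function.

\subsection{Removing bounded lookahead}
Let $L\subseteq\Sigma^\omega$, and let $\rho_w$ be a run on $w$ for each
$w\in L$. The family $(\rho_w)_{w\in L}$ has \emph{lookahead} $d$ if, for all
$t$, the first $t$ transitions of $\rho_w$ depend only on the first $t+d$
letters of $w$.

\begin{lem}[cf.\ \cite{AJP24}]\label{lem:lookahead}
Suppose that Eve wins $G_1(\A)$. If a family $(\rho_w)_{w\in L}$ of runs of
value at least $x$ has lookahead $d\in\mathbb{N}$, then some resolver secures
$x$ on $L$.
\end{lem}

\begin{proof}
We use induction on $d$. If $d=0$, the family defines a resolver on the
prefixes of words in $L$, and totality lets us extend it to all words.

If $d>0$, let $\rho'_w$ be the run that Eve's winning strategy builds when Adam
plays $w$ and $\rho_w$. Its value is at least $x$. As Eve moves before Adam,
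the first $t$ transitions of $\rho'_w$ depend only on the first $t$ letters of
$w$ and the first $t-1$ transitions of $\rho_w$. Hence $(\rho'_w)_{w\in L}$ has
lookahead $d-1$.
\end{proof}

\subsection{Short blocks suffice}

\begin{lem}\label{lem:short}
Let $P$ be a prefix code and $u\in\Sigma^*$. If for every $k$ some resolver
secures $x$ on $uP_k^\omega$, then some resolver secures $x$ on $uP^\omega$.
\end{lem}

\begin{proof}
The \emph{effect} of a nonempty finite path $\pi$ is the pair consisting of its
last state and $\occ(\pi)$. For a state $q$ and a set $E$ of effects, call
$(q,E)$ \emph{feasible on} $X\subseteq P$ if there is a resolver $r$ from $q$
such that the effect of $r(v)$ is in $E$ for all $v\in X$.

A pair that is feasible on every $P_k$ is feasible on $P$. Indeed, take the
resolvers that witness feasibility on $P_k$, restricted to words of length at
most $k$, as the $k$-th level of a tree ordered by restriction. Each level is
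finite and nonempty, so K\"onig's lemma gives an infinite branch, whose union
witnesses feasibility on $P$. Thus a pair that is infeasible on $P$ is
infeasible on $P_k$ for all large $k$. There are finitely many pairs, so we can
fix $K$ such that
\begin{equation}\label{eq:K}
\text{every pair that is feasible on $P_K$ is feasible on $P$.}
\end{equation}

Let $s$ secure $x$ on $uP_K^\omega$. Eve follows $s$ on $u$, and plays
arbitrarily if the input deviates from $u$. With each block $v_i\in P$ that she
then reads, she associates a short block $v'_i\in P_K$, keeping the following
invariant: her path on $v_i$ has the same effect as the part of
$s(uv'_1\cdots v'_i)$ that reads $v'_i$.

After reading $uv_1\cdots v_i$, where $i\geq0$, she is therefore in the last
state $q$ of $s(uv'_1\cdots v'_i)$. Let $E$ be the set of effects of the paths
by which $s$ continues this run on the words of $P_K$. Then $(q,E)$ is feasible
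on $P_K$, and so on $P$ by \eqref{eq:K}. Eve follows a resolver witnessing the
latter for as long as the next block $v_{i+1}$ is incomplete. Her path on
$v_{i+1}$ has its effect in $E$, so some $v'_{i+1}\in P_K$ maintains the
invariant.

Her run on $uv_1v_2\cdots$ and the run $s(uv'_1v'_2\cdots)$ agree on $u$, and
have the same sets of weights on corresponding blocks. They thus have the same
$\occ$ and $\rec$, and hence the same value, which is at least $x$.
\end{proof}

\subsection{Cutting a word into blocks}

\begin{defi}[Hubs and blocks]\label{def:blocks}
Let $R\subseteq Q$ and let $D$ be a set of weights of $\A$. A finite path $\pi$
is a \emph{$D$-path} if $\occ(\pi)\subseteq D$, and a \emph{full} $D$-path if
$\occ(\pi)=D$. A word $v\in\Sigma^+$ is an \emph{$(R,D)$-word} if
\begin{itemize}
\item[(a)] the set of states reached from $R$ by $D$-paths on $v$ is exactly
$R$, and
\item[(b)] some state of $R$, called a \emph{hub} of $v$, has a full $D$-path
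on $v$ to every state of $R$.
\end{itemize}
The prefix code $P(R,D)$ consists of the $(R,D)$-words that have no
$(R,D)$-word as a proper prefix.
\end{defi}

\begin{lem}\label{lem:blocks}
Let $\rho$ be a run on $w\in\Sigma^\omega$ and let $D=\rec(\rho)$. There are
$u\in\Sigma^*$ and $R\subseteq Q$ such that $w\in uP(R,D)^\omega$, and each
state of $R$ is reached by a run on $u$ whose set of weights is $\occ(\rho)$.
\end{lem}

\begin{proof}
Let $q_t$ be the state of $\rho$ after $t$ transitions. Fix a time $T_0$ by
which $\rho$ has seen all of $\occ(\rho)$, and after which it sees only weights
in $D$. For $T_0\leq T\leq t$, let $C_T(t)$ be the set of states reached from
$q_T$ by $D$-paths on $w[T..t)$. Since $\rho$ provides $D$-paths from $q_T$ to
$q_{T'}$ and from $q_{T'}$ to $q_t$,
\begin{equation}\label{eq:nested}
q_t\in C_{T'}(t)\subseteq C_T(t)
\qquad\text{whenever } T_0\leq T\leq T'\leq t.
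\end{equation}
Choose $T\geq T_0$ and $R\subseteq Q$ such that
$I=\{t\geq T \mid C_T(t)=R\}$ is infinite, with $|R|$ as small as possible over
all such choices.

We claim that for each $t\in I$ there is $t''\in I$ with $t''>t$ and
$w[t..t'')\in P(R,D)$. Take $T'>t$ such that $\rho$ sees all of $D$ between
times $t$ and $T'$. Some set equals $C_{T'}(t')$ for infinitely many $t'\in I$.
It is contained in $R$ by \eqref{eq:nested}, so it equals $R$ by minimality.
For any such $t'$, the word $w[t..t')$ is an $(R,D)$-word. Condition~(a) holds
because $C_T(t)=C_T(t')=R$. Condition~(b) holds with the hub $q_t\in R$, since
we can follow $\rho$ from $q_t$ to $q_{T'}$ and continue to any state of
$C_{T'}(t')=R$. The shortest prefix $w[t..t'')$ of $w[t..t')$ that is an
$(R,D)$-word belongs to $P(R,D)$, and $t''\in I$ by~(a). This proves the claim.

Take any $t_0\in I$ and let $u=w[0..t_0)$. Iterating the claim gives
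$w\in uP(R,D)^\omega$. Each state of $R=C_T(t_0)$ is reached on $u$ by
following $\rho$ up to time $T$ and then a $D$-path, and the set of weights of
this run is $\occ(\rho)$.
\end{proof}

The three lemmas now give the first half of the argument.

\begin{thm}\label{thm:G1}
Let $\A$ have a set-based value function. If Eve wins $G_1(\A)$, then there are
resolvers $s_0,s_1,\dots$ such that $\A(w)=\max_i\Val(s_i(w))$ for all
$w\in\Sigma^\omega$.
\end{thm}

\begin{proof}
There are countably many tuples $(u,R,D,x)$ with $u\in\Sigma^*$, $R$ and $D$ as
in Definition~\ref{def:blocks}, and $x$ the value of some run. For each of
them, pick a resolver that secures $x$ on $uP(R,D)^\omega$, if there is one. Let
$s_0,s_1,\dots$ list these resolvers, with repetitions allowed.

Consider a run $\rho$ on a word $w$. Let $x=\Val(\rho)$, take $u,R,D$ from
Lemma~\ref{lem:blocks}, and put $P=P(R,D)$. As $w\in uP^\omega$, it is enough
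to show that some resolver secures $x$ on $uP^\omega$.

For each $v\in P$ fix a hub $h(v)$. For each $q\in R$ fix a full $D$-path
$\pi(v,q)$ on $v$ from $h(v)$ to $q$, and a run $\alpha(q)$ on $u$ that ends in
$q$ and has $\occ(\alpha(q))=\occ(\rho)$. On a word
$z=uv_1v_2\cdots\in uP^\omega$, go from hub to hub:
\[
\rho_z=\alpha(h(v_1))\;\pi(v_1,h(v_2))\;\pi(v_2,h(v_3))\cdots.
\]
This run has the same $\occ$ and $\rec$ as $\rho$, so its value is $x$. Its
part on $uv_1\cdots v_i$ depends only on $uv_1\cdots v_{i+1}$. Hence, for every
$k$, the family $(\rho_z)_{z\in uP_k^\omega}$ has lookahead $|u|+2k$. By
Lemma~\ref{lem:lookahead}, for every $k$ some resolver secures $x$ on
$uP_k^\omega$. By Lemma~\ref{lem:short}, some resolver secures $x$ on
$uP^\omega$.
\end{proof}

\section{History-Determinism via Two-Token Games}\label{sec:G2}

The second token is needed only for the next lemma, which holds for every value
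function.

\begin{lem}\label{lem:merge}
If Eve wins $G_2(\A)$, then for all resolvers $s_0,s_1,\dots$ there is a
resolver $s$ such that $\Val(s(w))\geq\Val(s_i(w))$ for all $i$ and all
$w\in\Sigma^\omega$.
\end{lem}

\begin{proof}
While reading $w$, we conduct plays $0,1,2,\dots$ of $G_2(\A)$ in parallel.
When a letter arrives, Eve first moves in every play according to her winning
strategy. This requires only the letter and the earlier rounds of that play.
Then, in each play $i$, Adam moves his first token according to $s_i$, and his
second token along the transition that Eve has just taken in play $i+1$. The
latter move is legal, because these two tokens start at $\iota$ and have taken
the same transitions in all earlier rounds.

Let $\pi_i$ be Eve's run in play $i$. Adam's runs in that play are $s_i(w)$ and
$\pi_{i+1}$, and Eve wins it, so
\[
\Val(\pi_i)\geq\Val(s_i(w))
\qquad\text{and}\qquad
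\Val(\pi_i)\geq\Val(\pi_{i+1}).
\]
Thus $\Val(\pi_0)\geq\Val(\pi_1)\geq\dots\geq\Val(\pi_i)\geq\Val(s_i(w))$ for
every $i$. All moves depend only on the letters read so far, so $s(w)=\pi_0$
defines a resolver.
\end{proof}

\begin{thm}\label{thm:main}
An automaton $\A$ with a set-based value function is \HD{} if and only if Eve
wins $G_2(\A)$. In particular, this holds for all $\LimInf$, $\LimSup$ and
$\Sup$ automata on infinite words.
\end{thm}

\begin{proof}
An optimal resolver wins $G_2(\A)$. Conversely, if Eve wins $G_2(\A)$ then she
wins $G_1(\A)$, so Theorem~\ref{thm:G1} provides resolvers $s_0,s_1,\dots$ with
$\A(w)=\max_i\Val(s_i(w))$ for all $w$. Lemma~\ref{lem:merge} merges them into
one resolver that attains $\A(w)$ on every $w$.
\end{proof}

This gives Theorem~5.6 and Corollary~5.7 of \cite{BL23} in full. The Boolean
theorems on which their original proofs rest now follow as special cases.

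\begin{cor}[\cite{BK18,BKLS20,LP25}]
For B\"uchi, coB\"uchi, parity and Muller automata, being \HD{} is equivalent
to Eve winning $G_2$.
\end{cor}

\begin{proof}
Use the priorities or colours as weights, and give a run the value $1$ if it is
accepting and $0$ otherwise. This value depends only on $\rec$, so
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
The decision procedures of \cite[Section~5.2]{BL23} solve $G_2$ and then appeal
to the characterisation, so they can rest on Theorem~\ref{thm:main}. The bounds
on the memory of resolvers in that section are a separate matter, and we do not
reprove them: the resolver of Lemma~\ref{lem:merge} uses infinite memory.
\end{rem}

\section{Conclusions}

Allowing countably many resolvers, in place of finitely many, separates the
roles of Adam's two tokens. Winning against one token makes the automaton
$\omega$-explorable, and winning against two turns $\omega$-explorability into
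history-determinism. Neither step sees a difference between $\LimInf$,
$\LimSup$ and parity.

The second step assumes nothing about the value function. For limit-average
automata, about which \cite{BL23} asks, it would therefore suffice to derive
from a winning strategy in $G_2$ a countable family of resolvers with
$\A(w)=\sup_i\Val(s_i(w))$. Our first step does not provide one, since
exchanging a long block for a short one need not preserve averages.

\begin{thebibliography}{BKLS20}

\bibitem[AJP24]{AJP24}
R.~Acharya, M.~Jurdzi\'nski, and K.~Prakash.
Lookahead games and efficient determinisation of history-deterministic B\"uchi
automata.
In \emph{Proceedings of ICALP}, LIPIcs 297, article 124, 2024.
arXiv:2404.17530.

\bibitem[BK18]{BK18}
M.~Bagnol and D.~Kuperberg.
B\"uchi good-for-games automata are efficiently recognizable.
In \emph{Proceedings of FSTTCS}, article 16, 2018.

\bibitem[BKLS20]{BKLS20}
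U.~Boker, D.~Kuperberg, K.~Lehtinen, and M.~Skrzypczak.
On succinctness and recognisability of alternating good-for-games automata.
arXiv:2002.07278, 2020.

\bibitem[BL21]{BL21}
U.~Boker and K.~Lehtinen.
History determinism vs.\ good for gameness in quantitative automata.
In \emph{Proceedings of FSTTCS}, 2021.

\bibitem[BL23]{BL23}
U.~Boker and K.~Lehtinen.
Token games and history-deterministic quantitative automata.
\emph{Logical Methods in Computer Science}, 19(4):8, 2023. arXiv:2110.14308.

\bibitem[Col09]{Col09}
T.~Colcombet.
The theory of stabilisation monoids and regular cost functions.
In \emph{Proceedings of ICALP}, pages 139--150, 2009.

\bibitem[HIK26]{HIK26}
E.~Hazard, O.~Idir, and D.~Kuperberg.
Explorable parity automata.
\emph{Logical Methods in Computer Science}, 22(4):17, 2026. arXiv:2410.23187.

\bibitem[HKT12]{HKT12}
M.~Holtmann, {\L}.~Kaiser, and W.~Thomas.
Degrees of lookahead in regular infinite games.
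\emph{Logical Methods in Computer Science}, 8(3), 2012. arXiv:1209.0800.

\bibitem[HP06]{HP06}
T.~A. Henzinger and N.~Piterman.
Solving games without determinization.
In \emph{Proceedings of CSL}, pages 395--410, 2006.

\bibitem[KZ16]{KZ16}
F.~Klein and M.~Zimmermann.
How much lookahead is needed to win infinite games?
\emph{Logical Methods in Computer Science}, 12(3), 2016. arXiv:1412.3701.

\bibitem[LP25]{LP25}
K.~Lehtinen and K.~Prakash.
The 2-token theorem: Recognising history-deterministic parity automata
efficiently.
In \emph{Proceedings of STOC}, 2025. arXiv:2503.24244.

\bibitem[LPS26]{LPS26}
K.~Lehtinen, K.~Prakash, and M.~Skrzypczak.
Checking history determinism for parity automata is in NP.
In \emph{Proceedings of LICS}, article 64, 2026.

\bibitem[LR13]{LR13}
C.~L\"oding and S.~Repke.
Decidability results on the existence of lookahead delegators for NFA.
In \emph{Proceedings of FSTTCS}, pages 327--338, 2013.

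\bibitem[McN66]{McN66}
R.~McNaughton.
Testing and generating infinite sequences by a finite automaton.
\emph{Information and Control}, 9(5):521--530, 1966.

\bibitem[Pra25]{Pra25}
K.~Prakash.
\emph{History-Deterministic Parity Automata: Games, Complexity, and the 2-Token
Theorem}.
PhD thesis, University of Warwick, 2025. arXiv:2501.12302.

\end{thebibliography}

\end{document}
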